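\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\providecommand{\ket}[1]{\lvert #1 \rangle}
\providecommand{\bra}[1]{\langle #1 \rvert}

\begin{document}

\title{Exact transduction from superconducting qubits to trapped atoms through a populated resonator, with the atomic interaction time of an empty one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to transfer a qubit from a superconducting circuit to the low-lying levels of a trapped atom through a microwave resonator that holds an unknown number of photons. For lossless Jaynes-Cummings couplings $\lambda_{sq}$ (circuit) and $\lambda_i\leq\lambda_{sq}$ (atom) that can be switched and phase shifted, the transfer is exact for every resonator state with at most $N$ photons. Whatever the value of $N$, the atom has to be coupled to the resonator only for a time $\pi/2\lambda_i$, which is the minimum even for an empty resonator. Among all excitation-conserving protocols, the shortest total duration is of order $1/\lambda_i+\sqrt N/\lambda_{sq}$, so the cost of the unknown photon number is set by the stronger coupling alone. For a thermal field, the optimal error falls as a Gaussian function of the duration. We also bound the effects of resonator decay and heating, Rydberg decay, and relaxation and dephasing of the circuit.
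\end{abstract}

\maketitle

\section{Introduction}
Hybrid devices that pair fast superconducting processors with long-lived, optically active atoms need a way to move a qubit between the two. Rydberg transitions are natural intermediaries, because they couple to the same microwave resonators as superconducting qubits \cite{Petrosyan,Pritchard,Kaiser}. Semi\~ao and Keller recently proposed two such transducers for a single trapped atom or ion \cite{SK}. In both, a shared resonator carries the state of the circuit to two Rydberg levels, and lasers then bring it down to two low-lying levels. Their resonant protocol needs an empty resonator, and their dispersive protocol needs a field of definite parity. For a thermal field, each has an error of first order in the mean photon number, even without losses. Both also take the two couplings to be equal, although that of the circuit, $\lambda_{sq}$, can be far larger than that of the atom, $\lambda_i$.

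Several remedies for thermal photons are known. The resonator can be actively cooled \cite{Sarkany18}, or additional oscillators can serve as intermediate nodes \cite{Xiang,Vermersch}. Virtual photon exchange and state-dependent forces give effective interactions that do not depend on the photon number \cite{SM,ZG,Sarkany15,Schuetz}. Kendall \emph{et al.} have recently developed such gates for four-level Rydberg atoms in a thermal cavity \cite{Kendall}. With Jaynes-Cummings couplings, however, the cancellation is perturbative, and the remaining error falls only as a power of the expansion parameter. Dispersive exchange is also slow. With $n$ photons present it needs a detuning $\delta\gg\lambda_{sq}\sqrt n$, so the atom stays coupled for a time $\pi\delta/2\lambda_i\lambda_{sq}\gg\sqrt n/\lambda_i$. Exact gates through a resonator are known when it starts in the vacuum \cite{DM}.

In this work we construct a transducer that is exact for all resonator states with at most $N$ photons, and in which the atomic interaction time is $\pi/2\lambda_i$ for every $N$. The circuit first writes its state into the parity of the photon number. It then assists the atom in reading the parity, by applying number-dependent phases between a few atomic pulses. A variant of this protocol has a total duration of order $1/\lambda_i+\sqrt N/\lambda_{sq}$. We prove that no excitation-conserving protocol has a shorter atomic interaction time or a total duration of smaller order. We also prove that the assistance is necessary: without it, the atomic interaction time grows at least as $\sqrt N/\lambda_i$. To our knowledge, neither the independence of $N$ nor this dependence on the two couplings was known before.

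Several of our ingredients come from earlier work. The parity of an oscillator has been treated as a qubit \cite{Chen,Lau} and used in an adiabatic gate for hot ions \cite{Schneider}. Composite pulses that act selectively on Jaynes-Cummings doublets were developed in Refs.~\cite{Childs,Mischuck,Liu}, and Ref.~\cite{Liu} contains exact constructions based on refocusing. Majumdar \emph{et al.} \cite{Majumdar} designed such pulses by quantum signal processing \cite{LYC,GSLW}, and Laha and van Loock studied parity synthesis up to a photon cutoff for transfer between oscillators \cite{Laha}. The alternation of number-dependent phases with a nonselective operation is the principle of the oscillator control scheme of Ref.~\cite{Krastanov}.

Section~\ref{set} defines the model and states the results. Section~\ref{seq} introduces transfer through the parity, with the circuit and the atom acting one after the other. Section~\ref{ass} presents the assisted protocols, and Sect.~\ref{low} proves their optimality. Thermal photons and losses are treated in Sect.~\ref{noise}, and Sect.~\ref{sumup} concludes.

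\section{The System}\label{set}
We use the level scheme of Ref.~\cite{SK}. The superconducting qubit has levels $\ket{\tilde g}$ and $\ket{\tilde e}$. The atom has low-lying levels $\ket g$ and $\ket e$ and Rydberg levels $\ket r$ and $\ket s$. In the frame rotating at the resonator frequency, and with $\hbar=1$,
\begin{align}\label{H}
H(t)={}&\big[\lambda_{sq}u_{sq}(t)\,a^\dag\ket{\tilde g}\bra{\tilde e}
+\lambda_iu_i(t)\,a^\dag\ket r\bra s\nonumber\\
&+\text{H.c.}\big]+H_{\rm loc}(t),
\end{align}
where $\lambda_{sq}\geq\lambda_i$. The term $H_{\rm loc}$ contains level shifts of the circuit and of the atom, as well as lasers on $\ket s\leftrightarrow\ket e$ and $\ket r\leftrightarrow\ket g$, all of arbitrary strength. By a \emph{protocol} we mean any choice of $H_{\rm loc}(t)$ and of complex functions with $|u_{sq}|,|u_i|\leq1$. Every protocol conserves the excitation number $a^\dag a+\hat b+\hat c$, where
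\begin{equation}
\hat b=\ket{\tilde e}\bra{\tilde e},\qquad \hat c=\ket s\bra s+\ket e\bra e .
\end{equation}

The protocols of Ref.~\cite{SK} are of this form, with constant couplings. Ours switch the couplings on and off and change their phases, which is an additional experimental requirement. A phase change is equivalent to a brief level shift. The circuit can be switched with a tunable coupler, and the atom by storing its state in $\ket g$ and $\ket e$. In either case a large detuning serves as an approximate switch. Phase rotations generated by $a^\dag a$, $\hat b$ or $\hat c$ cost no time. They can be moved to the end of a sequence by changing the phases of the later pulses, and there only the atomic one matters, which the laser phases absorb.

The atom starts in $\ket r$ and the circuit in
\begin{equation}\label{in}
\cos(\theta/2)\ket{\tilde e}+e^{i\phi}\sin(\theta/2)\ket{\tilde g}.
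\end{equation}
As in Ref.~\cite{SK}, the final atomic state $\rho_{\rm at}$ is judged by
\begin{gather}
F^2=\bra{\text{target}}\rho_{\rm at}\ket{\text{target}},\\
\ket{\text{target}}=\cos(\theta/2)\ket e+e^{i\phi}\sin(\theta/2)\ket g.\nonumber
\end{gather}
We call a protocol \emph{$N$-exact} if $F=1$ for all $\theta$ and $\phi$ and for every initial resonator state, pure or mixed, with at most $N$ photons. Its \emph{duration} $T$ runs from the first to the last moment at which a coupling is on. Its \emph{atomic interaction time} is $\tau=\int|u_i(t)|\,dt\leq T$.

Throughout, $N\geq1$ and
\begin{equation}
M=N+1,\qquad t_M=\frac{12\pi\sqrt M}{\lambda_{sq}}.
\end{equation}
We will construct an $N$-exact protocol with
\begin{equation}\label{resA}
\tau=\frac{\pi}{2\lambda_i},\qquad T\leq\frac{\pi}{2\lambda_i}+(24+\log_2M)\,t_M,
\end{equation}
and a second one with
\begin{equation}\label{resB}
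\tau\leq\frac{2\pi}{\lambda_i},\qquad T\leq\frac{2\pi}{\lambda_i}+22\,t_M .
\end{equation}
Conversely, we will show that every $N$-exact protocol obeys
\begin{equation}\label{resC}
\tau\geq\frac{\pi}{2\lambda_i},\qquad T\geq\frac{\pi\sqrt{N-1/2}}{2(\lambda_{sq}+\lambda_i)} .
\end{equation}
The minimum of $\tau$ is therefore exactly $\pi/2\lambda_i$. The minimum of $T$ is $1/\lambda_i+\sqrt N/\lambda_{sq}$ up to constant factors that depend neither on $N$ nor on the couplings. Only states with at most $M$ excitations occur, and all operator identities in Sects.~\ref{seq} and \ref{ass} refer to this subspace.

\section{Ideal Sequential Case}\label{seq}
Until the final laser pulses we write states as $\ket{b,n,c}$, with $b=0,1$ for $\tilde g,\tilde e$ and $c=0,1$ for $r,s$. Only one coupling is on at a time. The circuit coupling acts within the \emph{circuit doublets}
\begin{equation}
\{\ket{0,m,c},\ \ket{1,m-1,c}\},
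\end{equation}
and the atomic coupling within the \emph{atomic doublets}
\begin{equation}
\{\ket{b,m,0},\ \ket{b,m-1,1}\}.
\end{equation}
A doublet is called even or odd according to $m$. For $m=0$ it consists of a single uncoupled state. Let $X,Y,Z$ be the Pauli matrices in these ordered bases, and let $\lambda$ be the coupling in use. A segment with $u=e^{-i\varphi}$ and duration $\eta/2\lambda$ acts on doublet $m$ as
\begin{equation}\label{R}
R_\varphi(y)=e^{-iy(X\cos\varphi+Y\sin\varphi)/2},\qquad y=\eta\sqrt m .
\end{equation}
We call $\eta$ the area of the segment.

All our protocols realize two gates in succession. The first is $W_{sq}=(-iX)^m$ on the circuit doublets. The second acts on the atomic doublets as
\begin{equation}\label{Wi}
W_i=\begin{cases}-iX,& m\text{ odd},\\ 1,& m\text{ even}.\end{cases}
\end{equation}
To see their effect, write $n=2k+p$ with $p\in\{0,1\}$. The state $\ket{b,n,c}$ lies in the circuit doublet $m=n+b$, which is odd precisely when $b\neq p$. Hence $W_{sq}$ exchanges the qubit with the parity,
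\begin{equation}\label{Wsq}
W_{sq}\ket{b,2k+p,c}=(-i)^{n+b}\ket{p,2k+b,c},
\end{equation}
and $W_i$ then passes the parity to the atom,
\begin{equation}\label{transfer}
W_iW_{sq}\ket{b,n,0}=(-i)^n(-1)^b\ket{p,2k,b}.
\end{equation}
The circuit and the resonator end in the state $(-i)^n\ket{p,2k}$, which does not depend on $b$. By linearity, for any initial field the atom factors out in the state
\begin{equation}
e^{i\phi}\sin(\theta/2)\ket r-\cos(\theta/2)\ket s .
\end{equation}
With both couplings off, we now apply $H_{\rm loc}=\Omega(\ket e\bra s-\ket g\bra r+\text{H.c.})$ for a time $\pi/2\Omega$. This maps $\ket s\to-i\ket e$ and $\ket r\to i\ket g$, and gives $F=1$ for any $\Omega$.

For $N=1$ the pulses have a closed form. Apply three circuit segments of area $\eta=\sqrt2\pi$ with phases $0,\varphi_1,0$, where
\begin{equation}
\cos\varphi_1=\cot(\sqrt2\pi)\cot(\pi/\sqrt2)\approx-0.210 .
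\end{equation}
On doublet $2$ each segment equals $-1$. On doublet $1$ their product has no $Z$ component, because $R_0ZR_0=Z$. Its identity component, $\cos\eta\cos(\eta/2)-\sin\eta\sin(\eta/2)\cos\varphi_1$, also vanishes. A common shift of the three phases therefore turns it into $-iX$, which gives $W_{sq}$. Since $k=0$, the atom then meets only $m=0$ and $m=1$, where a single segment of area $\pi$ acts as $W_i$. This $1$-exact protocol has
\begin{equation}\label{N1}
\tau=\frac{\pi}{2\lambda_i},\qquad T=\frac{3\pi}{\sqrt2\lambda_{sq}}+\frac{\pi}{2\lambda_i}.
\end{equation}

For general $N$ we need the following tool.

\emph{Selective pulses. For any real $\alpha_1,\dots,\alpha_M$ there is a sequence of fewer than $24M$ segments, of total duration less than $12\pi\sqrt M/\lambda$, that acts as $e^{-i\alpha_mX/2}$ on each doublet $1\leq m\leq M$ and as $1$ for $m=0$.}

We derive it from a theorem of Low, Yoder and Chuang \cite{LYC}, in the form proved in Sect.~3.1 of Ref.~\cite{GSLW}, whose variable $x$ is our $\cos(y/2)$. Let $A(y)$ be an even and $C(y)$ an odd real trigonometric polynomial, both of degree at most $d$, with $A^2+C^2\leq1$. Then there are $2d$ rotations $R_{\varphi_j}(y)$ and one fixed $Z$ rotation whose product is
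\begin{equation}\label{qsp}
A(y)-iC(y)X+iB(y)Y+iB'(y)Z,
\end{equation}
with $B$ and $B'$ real. Wherever $A^2+C^2=1$, unitarity forces $B=B'=0$. It thus suffices to make $A+iC$ equal to $e^{i\alpha_m/2}$ at $y=\eta\sqrt m$, with $\alpha_0=0$, while keeping its modulus at most $1$ everywhere. Polynomials of this kind are known from the theory of super-resolution \cite{CFG,FG}. We give a short construction that works for all $M$.

Set $L=4M$, $\Delta=\sqrt M-\sqrt{M-1}$ and $\eta=2\pi/L\Delta$, and consider the nodes $y_{\pm m}=\pm\eta\sqrt m$ for $0\leq m\leq M$. On the circle they are at least $2\pi/L$ apart. For consecutive nodes this follows from $\sqrt m-\sqrt{m-1}\geq\Delta$, and for $y_{\pm M}$ from $2\sqrt M/\Delta+1\leq4M$. The normalized Fej\'er kernel
\begin{equation}
K(y)=E(y)\sin^2\frac{Ly}{2},\qquad E(y)=\frac{1}{L^2\sin^2(y/2)},
\end{equation}
is a trigonometric polynomial of degree $L-1$ with $K(0)=1$. We claim that
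\begin{equation}\label{sum}
\sum_jK(y-y_j)\leq\frac43\quad\text{for all }y .
\end{equation}

By continuity we may assume that the distance $\xi$ from $y$ to the nearest node is positive. We use the standard identity
\begin{equation}\label{csc}
\sum_{l=0}^{L-1}E(\xi+2\pi l/L)=\frac{1}{\sin^2w},\qquad w=\frac{L\xi}{2},
\end{equation}
and the fact that $E$ decreases with distance on the circle. If $\xi>\pi/L$, the $l$th node on either side of $y$ is at least $(2l-1)\pi/L$ away, and Eq.~(\ref{csc}) evaluated at $\pi/L$ bounds the sum by $1$. If $\xi\leq\pi/L$, we replace $K$ by $E$ for all nodes but the nearest. Moving these nodes toward $y$, until they occupy consecutive points of the grid of spacing $2\pi/L$ through the nearest node, can only increase the sum. It is therefore at most
\begin{align}
K(\xi)+\frac{1}{\sin^2w}-E(\xi)
&\leq1+\cos^2w\left(\frac1{\sin^2w}-\frac1{w^2}\right)\nonumber\\
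&\leq1+\frac{(w\cot w)^2}{3}\leq\frac43 .
\end{align}
Here we used $E(\xi)\geq1/w^2$, then $\sin^2w\geq w^2-w^4/3$, and finally $0<w\leq\pi/2$. This proves Eq.~(\ref{sum}).

By Eq.~(\ref{sum}), the matrix $K(y_j-y_l)$ has unit diagonal and off-diagonal row sums of at most $1/3$. There are thus unique coefficients, with $|z_j|\leq3/2$, such that
\begin{equation}
G(y)=\sum_jz_jK(y-y_j)
\end{equation}
satisfies $G(y_{\pm m})=e^{\pm i\alpha_m/2}$. Uniqueness gives $G(-y)=G(y)^*$, and Eq.~(\ref{sum}) gives $|G|\leq2$. We now apply the cubic map familiar from oblivious amplitude amplification \cite{Berry},
\begin{equation}
A+iC=\tfrac12G\,(3-|G|^2).
\end{equation}
The result has modulus at most $1$ because $|G|\leq2$, and it equals $G$ at the nodes. Moreover $A$ is even, $C$ is odd, and their degree is at most $d=3(L-1)$. The $2d$ segments last $d\eta/\lambda<6\pi/\Delta\lambda<12\pi\sqrt M/\lambda$, which completes the derivation.

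Both $W_{sq}$ and $W_i$ are selective pulses. We thus have an $N$-exact protocol with
\begin{equation}\label{Tseq}
T\leq12\pi\sqrt M\left(\frac1{\lambda_{sq}}+\frac1{\lambda_i}\right).
\end{equation}
Its duration is dominated by the atom, which has to tell $\sqrt M$ from $\sqrt{M-1}$ with the weaker coupling.

\section{Ideal Assisted Case}\label{ass}
We now realize $W_i$ so that only the circuit has to resolve photon numbers. Shifting all phases of a selective pulse by $\pi/2$ replaces $X$ by $Y$. Since $e^{i\vartheta Z}=e^{-i\pi X/4}e^{i\vartheta Y}e^{i\pi X/4}$, three selective pulses of the circuit and a free phase rotation produce any \emph{phase gate}
\begin{equation}\label{D}
D\ket{b,n,c}=e^{i[\mu n+(-1)^b\vartheta_{n+b}]}\ket{b,n,c},\qquad\vartheta_0=0 .
\end{equation}
Products and inverses of phase gates are again phase gates, so each costs at most $3t_M$. If $\mu=0$ and all $\vartheta_j\in\{0,\pi\}$, we speak of a \emph{sign gate}. It is a single selective pulse with $\alpha_j=2\vartheta_j$, and costs at most $t_M$.

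On the atomic doublet $(b,m)$, the gate $D$ is proportional to $e^{i\zeta_{b,m}Z/2}$, with
\begin{equation}\label{zeta}
\zeta_{b,m}=\mu+(-1)^b(\vartheta_{m+b}-\vartheta_{m+b-1}).
\end{equation}
This has two consequences. First, as $(b,m)$ runs over the odd doublets, $m+b$ takes each of the values $1,\dots,M$ once. The angles $\zeta_{b,m}$ of all odd doublets can therefore be chosen independently, and sign gates realize any choice of the values $0$ and $\pi$. Second, take $\mu=\pi/2$, with $\vartheta_j=\pi/2$ for odd $j$ and $\vartheta_j=0$ for even $j$. Then $\zeta_{b,m}=\pi$ for odd $m$ and $\zeta_{b,m}=0$ for even $m$. This phase gate, which we call $\Pi$, is proportional to $Z$ on every odd atomic doublet and to the identity on every even one.

Let $V$ be any sequence of atomic segments, sign gates and phase rotations. It preserves each atomic doublet. Its inverse takes the same time, since a segment is inverted by shifting its phase by $\pi$. Consider the echo
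\begin{equation}\label{echo}
O=V\Pi V^\dag\Pi^\dag=\begin{cases}VZV^\dag Z,&m\text{ odd},\\ 1,&m\text{ even}.\end{cases}
\end{equation}
Every echo already agrees with $W_i$ on the even doublets, and on the odd ones it belongs to $SU(2)$. We will obtain $W_i$ from three echoes,
\begin{equation}\label{three}
W_i=(D_1O_1D_1^\dag)(D_2O_2D_2^\dag)(D_3O_2D_3^\dag),
\end{equation}
where $O_j$ is built from a sequence $V_j$. The overall phases that the $D_j$ give to each doublet cancel, as does their action on the even doublets. On each odd doublet, they rotate the three factors about the $z$ axis by three freely chosen angles.

Define the \emph{tilt} $\ell\in[0,\pi]$ of a $2\times2$ unitary $U$ by $\sin(\ell/2)=|U_{21}|$. It is the angle through which $U$ moves the pole of the Bloch sphere. If $V$ has tilt $\beta$ on an odd doublet, then $VZV^\dag$ is the Pauli operator along a direction with polar angle $\beta$. The tilt of the echo therefore obeys
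\begin{equation}\label{tilt}
\sin(\ell/2)=\sin\beta .
\end{equation}

Next, let $U$ and $U'$ have tilts $\ell$ and $\ell'$. The tilt of $UU'$ is the angle between the images of the pole under $U^\dag$ and $U'$, which have polar angles $\ell$ and $\ell'$. Rotating one factor about $z$ changes their relative azimuth at will. The tilt of the product thus takes every value from $|\ell-\ell'|$ to $\min(\ell+\ell',2\pi-\ell-\ell')$.

Suppose now that on every odd doublet the tilts $\ell_1,\ell_2$ of $O_1,O_2$ satisfy
\begin{equation}\label{cond}
\pi-\ell_1\leq\min(2\ell_2,\,2\pi-2\ell_2).
\end{equation}
We can then give the product of the last two factors of Eq.~(\ref{three}) the tilt $\pi-\ell_1$, and the whole product the tilt $\pi$. An element of $SU(2)$ with tilt $\pi$ has the form $-i(X\cos\varphi+Y\sin\varphi)$, and a common rotation of all three factors makes it $-iX$. Hence Eq.~(\ref{cond}) is sufficient for Eq.~(\ref{three}). The atomic pulses need only meet an inequality, and the fine adjustment is left to the circuit.

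After adjacent phase gates are merged, Eq.~(\ref{three}) consists of six sequences $V_j$ or $V_j^\dag$ alternating with seven phase gates. Together with $W_{sq}$, these gates take at most $22\,t_M$. It remains to choose $V_1$ and $V_2$.

\subsection{Minimal atomic interaction time}
Let $J=\lceil\frac12\log_2M\rceil$ and $h=\pi/2^J$, so that $h\sqrt m\leq\pi$ for all $m\leq M$. For $V_2$ we take one segment of area $h/4$. By Eq.~(\ref{tilt}), $\ell_2=h\sqrt m/2$, and the right-hand side of Eq.~(\ref{cond}) equals $h\sqrt m$.

For $V_1$ we take $J$ segments of phase zero and areas $\pi/4,\pi/8,\dots,\pi/2^{J+1}$. Each segment after the first is conjugated by a sign gate, which reverses its sense of rotation on any chosen set of odd doublets. The sums $2^{J-1}\pm2^{J-2}\pm\dots\pm1$ run over all odd integers from $1$ to $2^J-1$. On each odd doublet, $V_1$ is therefore a rotation about $X$ through $\nu h\sqrt m/2$, where $\nu$ is any such integer of our choice.

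Since $0<\pi/\sqrt m\leq2^Jh$, we can choose $\nu$ with $|\nu h-\pi/\sqrt m|\leq h$. Then
\begin{equation}
\nu h\sqrt m=\pi+\delta_m,\qquad|\delta_m|\leq h\sqrt m\leq\pi .
\end{equation}
Equation~(\ref{tilt}) gives $\ell_1=\pi-|\delta_m|$, so Eq.~(\ref{cond}) holds.

The sequence $V_1$ has total area $(\pi-h)/2$ and occurs twice, counting its inverse, while $V_2$ occurs four times. The atomic areas thus add up to exactly $\pi$, and $\tau=\pi/2\lambda_i$. After merging, $V_1$ and $V_1^\dag$ contain at most $J$ sign gates each. As $2J<2+\log_2M$, this proves Eq.~(\ref{resA}).

\subsection{Minimal order of the total duration}
The logarithm in Eq.~(\ref{resA}) disappears if we allow $\tau$ to be four times larger. We take $V_1=V_2=V$, where $V$ uses the atom alone and has a tilt $\beta\in[\pi/6,5\pi/6]$ on every doublet $1\leq m\leq M$. Equation~(\ref{tilt}) then gives $\ell_1=\ell_2\geq\pi/3$, which implies Eq.~(\ref{cond}).

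To construct $V$, keep $L=4M$ and consider
\begin{equation}
S(y)=\frac4\pi\sum_{0<l<L,\ l\text{ odd}}\left(1-\frac lL\right)\frac{\sin ly}{l}.
\end{equation}
This is a Fej\'er mean of the unit square wave, so $|S|\leq1$. It increases on $[0,\pi/2]$, because there
\begin{equation}
S'(y)=\frac L\pi\,[K(y)-K(\pi-y)]\geq0 ,
\end{equation}
where we used that $L$ is even. Choose the segment area $\eta=\pi/3L$, so that $\eta\leq\eta\sqrt m\leq\pi/2$. Concavity gives $\sin l\eta\geq(l/L)\sin(\pi/3)$, and the weights $1-l/L$ sum to $L/4$. Hence
\begin{equation}
S(\eta\sqrt m)\geq S(\eta)\geq\frac{\sqrt3}{2\pi}>2-\sqrt3=\tan\frac{\pi}{12}.
\end{equation}

Let $V$ be the sequence of Eq.~(\ref{qsp}) with $A=\sin(\pi/12)$ and $C=S\cos(\pi/12)$. Unitarity gives $C^2\leq\sin^2(\beta/2)\leq1-A^2$, so that
\begin{equation}
\sin\frac{\pi}{12}\leq\sin\frac\beta2\leq\sin\frac{5\pi}{12},
\end{equation}
as required. The sequence lasts $(L-1)\eta/\lambda_i<\pi/3\lambda_i$, and it occurs six times. This proves Eq.~(\ref{resB}).

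\section{Speed Limits}\label{low}
We now consider an arbitrary protocol of the form (\ref{H}), with the resonator initially in the Fock state $\ket n$. The inputs $\ket{\tilde g}$ and $\ket{\tilde e}$ give $j=n$ and $j=n+1$ excitations, respectively. For fixed $j$, the photon number is determined by the matter levels. The dynamics can then be written on the matter space alone, with
\begin{align}\label{Hj}
H_j={}&\big[\lambda_{sq}u_{sq}\sqrt{j-\hat c}\;\ket{\tilde g}\bra{\tilde e}
+\lambda_iu_i\sqrt{j-\hat b}\;\ket r\bra s\nonumber\\
&+\text{H.c.}\big]+H_{\rm loc}.
\end{align}
For $j=1$ the unphysical states with $\hat b=\hat c=1$ are decoupled and stay empty.

For a state $\psi$, define $\chi\in[0,\pi/2]$ by $\sin^2\chi=\bra\psi\hat c\ket\psi$. This is the angle between $\psi$ and the subspace $\hat c=0$. By the triangle inequality, the values of $\chi$ for two states differ by at most $\arccos|\langle\psi|\psi'\rangle|$. If the states start equal and evolve under $H$ and $H'$, the Mandelstam-Tamm bound \cite{AA}, applied in the interaction picture of $H'$, therefore gives
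\begin{equation}\label{MT}
|\chi-\chi'|\leq\int\|H-H'\|\,dt .
\end{equation}

First take $n=0$ and the input $\ket{\tilde e}$, and compare $H_1$ with the same Hamiltonian at $u_i=0$. The latter keeps $\chi'=0$, whereas exact transfer needs $\chi=\pi/2$. Thus $\lambda_i\tau\geq\pi/2$, which is the first part of Eq.~(\ref{resC}).

For $n\geq1$, let $H'$ be Eq.~(\ref{Hj}) with both square roots replaced by $\sqrt n$. It is the sum of a circuit operator and an atomic operator, so $\chi'$ is the same for both inputs. With $\Lambda=\lambda_{sq}+\lambda_i$,
\begin{align}
\|H_n-H'\|&\leq\Lambda(\sqrt n-\sqrt{n-1}),\nonumber\\
\|H_{n+1}-H'\|&\leq\Lambda(\sqrt{n+1}-\sqrt n),
\end{align}
and both differences vanish when the couplings are off. Applying Eq.~(\ref{MT}) to each input gives
\begin{equation}\label{gap}
|\chi_{\tilde e}-\chi_{\tilde g}|\leq\Lambda T(\sqrt{n+1}-\sqrt{n-1})\leq\frac{\Lambda T}{\sqrt{n-1/2}} .
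\end{equation}
Exact transfer needs $\chi_{\tilde e}=\pi/2$ and $\chi_{\tilde g}=0$. Setting $n=N$ proves the second part of Eq.~(\ref{resC}).

The same argument shows that the assistance is essential. Suppose that the circuit coupling stays off from the moment the atomic coupling is first switched on. At that moment the atom is in a state that does not depend on the input, and we can start the comparison there. Then $\Lambda T$ is replaced by $\lambda_i\tau$ in Eq.~(\ref{gap}). Every $N$-exact protocol of this sequential type therefore has
\begin{equation}
\tau\geq\frac{\pi\sqrt{N-1/2}}{2\lambda_i},
\end{equation}
which is $\sqrt{N-1/2}$ times the value in Eq.~(\ref{resA}).

\section{Non-Ideal Dynamics: Thermal photons and losses}\label{noise}
A thermal field with mean photon number $\bar n$ has populations $(1-q)q^n$, where $q=\bar n/(\bar n+1)$. We measure the error by $\varepsilon=1-\min_{\theta,\phi}F^2$. Since $F^2$ is linear in the resonator state, a lossless $N$-exact protocol has
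\begin{equation}\label{tail}
\varepsilon\leq q^{N+1}.
\end{equation}
At any temperature, the error can thus be made arbitrarily small with $\tau=\pi/2\lambda_i$.

For comparison, consider the protocols of Ref.~\cite{SK} without losses and with ideal laser pulses. In the effective model of the dispersive protocol, an odd photon number causes a phase flip. An input with $\theta=\pi/2$ then has the error $q/(1+q)$. In the resonant protocol, with both couplings equal to $\lambda$, the antisymmetric combination of $\ket{1,n,0}$ and $\ket{0,n,1}$ is stationary. The symmetric one couples to $\ket{0,n+1,0}$ and $\ket{1,n-1,1}$ with strengths $\lambda\sqrt{2n+2}$ and $\lambda\sqrt{2n}$. After the time $\pi/\sqrt2\lambda$, the input $\ket{\tilde e}$ has excited the atom with probability
\begin{equation}
P_n=\frac{(1-\cos w_n)^2}{4}+\frac{n\sin^2w_n}{4n+2},
\end{equation}
where $w_n=\pi\sqrt{2n+1}$. This gives $P_1\approx0.121$ and $P_2\approx0.109$. For the value $\bar n=0.6$ studied in Ref.~\cite{SK}, the two errors exceed $0.27$ and $0.28$, respectively. At the same temperature, the bound (\ref{tail}) is $0.141$ for $N=1$, $0.020$ for $N=3$, and $5.5\times10^{-5}$ for $N=9$.

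Our bounds also determine how fast the thermal error can fall. Let $\varepsilon_*(T)$ be its infimum over lossless protocols of duration at most $T$. For $T\geq2\pi/\lambda_i$,
\begin{equation}\label{gauss}
\frac{q^{\Lambda^2T^2+3/2}}{13}\leq\varepsilon_*(T)\leq q^{\,v^2-1},
\end{equation}
where $v=\lambda_{sq}(T-2\pi/\lambda_i)/264\pi$.

For $v^2\geq2$, the upper bound follows from Eqs.~(\ref{resB}) and (\ref{tail}) with $M=\lfloor v^2\rfloor$. For $v^2<2$, two successive segments of area $\pi$ already give $\varepsilon\leq q$. For the lower bound, note that at photon number $n$ the errors of the inputs $\ket{\tilde g}$ and $\ket{\tilde e}$ add up to at least
\begin{equation}
\sin^2\chi_{\tilde g}+\cos^2\chi_{\tilde e}\geq1-|\sin(\chi_{\tilde e}-\chi_{\tilde g})| .
\end{equation}
By Eq.~(\ref{gap}), this is at least $1-\sin1>2/13$ whenever $n\geq\Lambda^2T^2+1/2$. These photon numbers have a total probability of at least $q^{\Lambda^2T^2+3/2}$, and one of the two inputs bears at least half of the summed error. This proves Eq.~(\ref{gauss}). Once $T$ exceeds a few times $1/\lambda_i$, both exponents are of order $\lambda_{sq}^2T^2$, and the weaker coupling drops out.

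We finally include losses through the master equation
\begin{equation}
\dot\rho=-i[H(t),\rho]+\sum_l\Big(L_l\rho L_l^\dag-\tfrac12\{L_l^\dag L_l,\rho\}\Big).
\end{equation}
The jump operators of the atom are $\sqrt{\gamma_r}\ket g\bra r$ and $\sqrt{\gamma_s}\ket e\bra s$. Those of the circuit are $\sqrt{\gamma_{sq}}\ket{\tilde g}\bra{\tilde e}$ and $\sqrt{\gamma_\varphi}(2\hat b-1)$. Those of the resonator are $\sqrt{\kappa(n_b+1)}\,a$ and $\sqrt{\kappa n_b}\,a^\dag$, where $n_b$ is the occupation of its bath. The case $n_b=0$ is the noise model of Ref.~\cite{SK}.

Start from $n\leq N$ photons. Let $\psi(t)$ be the ideal state, and let $\psi_0(t)$ evolve under $H-i\hat\Gamma/2$, where $\hat\Gamma=\sum_lL_l^\dag L_l$. The expansion in quantum jumps \cite{PK} shows that $\rho-\ket{\psi_0}\bra{\psi_0}$ is positive, so at the final time $F^2\geq|\langle\psi|\psi_0\rangle|^2$. Furthermore,
\begin{equation}
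\Big|\frac{d}{dt}\langle\psi|\psi_0\rangle\Big|=\frac12|\bra\psi\hat\Gamma\ket{\psi_0}|\leq\frac12\|\hat\Gamma\psi\| ,
\end{equation}
which yields $F^2\geq1-\int\|\hat\Gamma\psi\|\,dt$. The ideal state never holds more than $n+1$ photons. During the final laser pulses, only Rydberg decay affects the atom, and the other rates may be set to zero. Averaging over $n$, with $\gamma=\max(\gamma_r,\gamma_s)$, we find
\begin{gather}
\varepsilon\leq q^{N+1}+\Gamma T+\frac{\pi\gamma}{2\Omega},\label{loss}\\
\Gamma=\kappa[(2n_b+1)(\bar n+1)+n_b]+\gamma_{sq}+\gamma_\varphi+\gamma .\nonumber
\end{gather}
By Eq.~(\ref{resB}), a thermal contribution of at most $\varepsilon_0$ costs a duration of order $1/\lambda_i+\sqrt{(\bar n+1)\ln(1/\varepsilon_0)}/\lambda_{sq}$. As the decay rates tend to zero at fixed temperature, the total error therefore vanishes linearly in them, up to the square root of a logarithm.

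As an example, take the four-segment protocol of Eq.~(\ref{N1}) with $\bar n=0.6$ and $n_b=0$. We use the values quoted in Ref.~\cite{SK}: $\lambda_{sq}/2\pi=61$~MHz, $\lambda_i/2\pi=8$~MHz, $\Omega/2\pi=4.8$~MHz, $\gamma_{sq}/2\pi=35$~kHz, $\gamma_\varphi/2\pi=130$~kHz and $\gamma/2\pi=1$~kHz. Then $T=48.6$~ns, close to the $44.2$~ns of the resonant protocol. The noise of the circuit counts only during its own pulse of $17.4$~ns, after which it is decoupled. For $\kappa/2\pi=100$~kHz, the bound becomes
\begin{equation}
\varepsilon\leq0.1407+0.0490+0.0181+0.0007<0.21,
\end{equation}
where the terms come from the thermal tail, the resonator, the circuit and the atom. With all losses included, this is below the lossless errors of both earlier protocols. For the broader linewidth $\kappa/2\pi=1$~MHz used in Ref.~\cite{SK}, Eq.~(\ref{loss}) is too weak to establish an advantage.

The general constructions call for much lower losses, because their constants are large and have not been optimized. For $N=9$ and the couplings above, $t_M=0.31~\mu$s, and Eq.~(\ref{Tseq}) gives $2.7~\mu$s. The assisted bound (\ref{resB}) is smaller than the sequential bound (\ref{Tseq}) for every $N$ once $\lambda_{sq}\geq24\lambda_i$. For the same circuit, this includes the single-atom coupling $\lambda_i/2\pi=1$~MHz considered in Ref.~\cite{Kendall}.

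\section{Conclusions}\label{sumup}
We have shown that an unknown number of photons in the resonator need not lengthen its interaction with the atom. For every cutoff $N$, a superconducting qubit can be transferred exactly to the low-lying atomic levels with the interaction time $\pi/2\lambda_i$ of an empty resonator. The protocols work for unequal couplings and require no measurement or cooling. The optimal total duration is of order $1/\lambda_i+\sqrt N/\lambda_{sq}$, and the optimal thermal error is Gaussian in the duration, with a rate set by the stronger coupling.

The same gates also work in the opposite direction. Equations~(\ref{Wi}) and (\ref{Wsq}) give $W_{sq}W_iW_{sq}\ket{0,n,c}=(-1)^{n+c}\ket{c,n,0}$. One more circuit pulse therefore transfers an atomic qubit to the circuit, with the same $\tau$.

Our results assume calibrated, switchable couplings and a circuit that remains a two-level system up to the Rabi frequency $\lambda_{sq}\sqrt M$. The lower bounds apply to the Hamiltonians of Eq.~(\ref{H}). They do not cover drives that change the excitation number, such as those of Refs.~\cite{SM,Kendall}. It remains open whether the logarithm in Eq.~(\ref{resA}) can be removed while keeping $\tau$ exactly at its minimum.

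\end{document}
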